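\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lsa}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Geometric conditions for the uniform stabilization of the cubic defocusing Schr\"odinger equation on the torus}
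\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which localized linear dampings make the energy of the cubic defocusing Schr\"odinger equation on $(\R/2\pi\Z)^d$ decay exponentially, with constants independent of the initial data. For $d=2,3$, we prove that it suffices that some vector field be expanding on the undamped region. We also prove that the Geometric Control Condition is necessary, although it is not for the linear equation. This gives a complete characterization for a large class of damping regions, including all those of the two-dimensional torus that contain a non-contractible loop. We then show that the Geometric Control Condition is not sufficient in general: a generic damping supported in disjoint discs does not stabilize uniformly. The counterexamples are vacuum bubbles, whose instabilities are cancelled by small high-frequency waves placed in the initial data. Finally, for $d=1$, we prove uniform decay in $L^2$, which answers a question of Le Balc'h and Martin.
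\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Stabilization of Schr\"odinger equations on the torus}

Let $d\in\{1,2,3\}$ and $\T^d=(\R/2\pi\Z)^d$. Let $a\in C^\infty(\T^d)$ be nonnegative and not identically zero, and set $\omega=\{a>0\}$. We consider
\begin{equation}\label{nls}
\left\{\begin{array}{ll}
i\partial_tu=-\Delta u+|u|^2u-ia(x)u&\text{in }(0,+\infty)\times\T^d,\\
u(0,\cdot)=u_0&\text{in }\T^d,
\end{array}\right.
\end{equation}
together with the total energy
\[
E(t)=E(u(t))=\int_{\T^d}\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac14|u|^4\Big)dx .
\]
We say that \textbf{uniform stabilization} holds if there exist $C,\gamma>0$ such that
\begin{equation}\tag{US}\label{US}
E(t)\le Ce^{-\gamma t}E(0)\qquad\forall t\ge0,\ \forall u_0\in H^1(\T^d).
\end{equation}
The stabilization is \textbf{semiglobal} if the constants may depend on a bound for $u_0$. The \textbf{Geometric Control Condition} (GCC) requires that every straight line of $\T^d$ meets $\omega$. By compactness, it then does so within a uniform length.

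For the linear equation, GCC implies observability \cite{Leb92}. On the torus it is superfluous, since any nonempty open set is enough \cite{Jaf90,AM14}. For the nonlinear equation, semiglobal stabilization was obtained by Dehman, G\'erard and Lebeau \cite{DGL06} on surfaces and by Laurent \cite{Lau10b} in dimension three. They use a nonlocal feedback and assume GCC and a unique continuation property. Loyola \cite{Loy25} has shown that this property follows from GCC. On the circle, Laurent \cite{Lau10a} proved semiglobal stabilization in $L^2$, and Niu and Xiang \cite{NX26} recently proved small-time global controllability.

To our knowledge, the best result on \eqref{US} is that of Le Balc'h and Martin \cite{LBM25}. Using a nonlinear Carleman estimate, they prove it when $\omega$ contains a neighborhood of all the faces of the cube $[0,2\pi]^d$. They ask how far this assumption can be weakened in view of the linear theory. They also ask whether the $L^2$ norm decays uniformly when $d=1$.

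\subsection{Main results}

We introduce the multiplier condition
\begin{equation}\tag{M}\label{M}
\exists X\in C^\infty(\T^d;\R^d),\qquad \sum_{j,k}\partial_jX_k(x)\xi_j\xi_k>0\quad\forall x\notin\omega,\ \forall\xi\in\R^d\setminus\{0\}.
\end{equation}
The field $X$ need not be a gradient. Our first result places \eqref{US} between two geometric conditions.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item If \eqref{M} holds, then \eqref{US} holds.
\item If GCC fails, then \eqref{US} fails. More precisely, $\sup_{u_0\ne0}E(T)/E(0)\ge1$ for every $T>0$.
\end{enumerate}
\end{theorem}

For a smooth closed oriented hypersurface $\Sigma\subset\T^d$ with unit normal $n$, set $n_\Sigma=\int_\Sigma n\,d\sigma\in\R^d$. This vector represents the homology class of $\Sigma$.

\begin{corollary}\label{cor:iff}
Let $d\in\{2,3\}$. Assume that $\omega$ contains $d-1$ such hypersurfaces with linearly independent vectors $n_\Sigma$. For $d=2$, this means that $\omega$ contains a non-contractible loop. Then \eqref{US} holds if and only if GCC holds.
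\end{corollary}

For instance, an arbitrarily thin neighborhood of the single curve $x_2=4\sin x_1$ gives \eqref{US} on $\T^2$. One might now expect \eqref{US} to be always equivalent to GCC. The second main result shows that this is false.

\begin{theorem}\label{thm:discs}
Let $\cK\subset\T^2$ be a finite union of disjoint closed discs. Let $\mathcal A$ be the set of smooth nonnegative functions supported in $\cK$, with the $C^\infty$ topology. Then \eqref{US} fails for every $a$ in a residual subset of $\mathcal A$. In particular, there exists a smooth damping on $\T^2$ which satisfies GCC but not \eqref{US}.
\end{theorem}

The last result concerns the circle.

\begin{theorem}\label{thm:L2}
Let $d=1$. There exist $C,\gamma>0$ such that the solution of \eqref{nls} satisfies
\[
\|u(t)\|_{L^2(\T)}\le Ce^{-\gamma t}\|u_0\|_{L^2(\T)}\qquad\forall t\ge0,\ \forall u_0\in L^2(\T).
\]
\end{theorem}

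\textbf{Comments.} The geometry of \cite{LBM25} is a special case of Corollary \ref{cor:iff}. Our sufficiency proof uses no new Carleman estimate. A Morawetz identity handles large energies, where the mass is of lower order, and Loyola's unique continuation theorem handles bounded ones. For the linear wave equation, the gap between multiplier conditions and GCC was studied by Miller \cite{Mil03}.

In both negative results, high-frequency waves in the initial data act as a source term for the low frequencies. They are arranged in resonant rectangles as in \cite{CKSTT10}, and Section \ref{sec:well} uses the Wiener algebra setting of \cite{CDS10}. Producing effective forces by fast oscillations is the idea of the Agrachev--Sarychev method, see \cite{Sar12}. High-frequency packets and normal forms are also used in \cite{NX26} to steer a background solution. In these last two works the oscillations come from a control, whereas here only $u_0$ can be chosen. The interface in Section \ref{sec:bubble} is related to the domain walls of \cite{ABCP15}.

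Theorem \ref{thm:L2} rests on a local conservation law given by the Zakharov--Shabat Lax pair. Such laws yield local smoothing in \cite{HKV24} and global bounds in \cite{Kla26}.

\medskip
\textbf{Open questions.} We do not obtain a characterization for all $\omega$: outside the setting of Corollary \ref{cor:iff}, we do not know whether \eqref{M} is necessary. We also do not know whether Theorem \ref{thm:discs} holds for every $a\in\mathcal A$, or whether GCC is sufficient on $\T^3$.

\subsection{Organization of the paper}

Section \ref{sec:known} collects the results that we quote. Section \ref{sec:mult} contains the multiplier estimates behind the positive results. In Section \ref{sec:well}, we build potential wells along a closed geodesic. Section \ref{sec:bubble} constructs approximate solutions vanishing on discs, and Section \ref{sec:shadow} corrects them into exact solutions. The main results are proved in Section \ref{sec:proofs}.

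We write $\cS=i\partial_t+\Delta$ and $e_k=e^{i(k\cdot x-|k|^2t)}$. The $L^2$ norm and scalar product in space are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The spatial mean of $f$ is $[f]$. Its average $[f]_\nu$ in the direction $\nu\in\Z^d\setminus\{0\}$ is obtained by keeping the Fourier modes $m$ with $m\cdot\nu=0$. Other notation is local to each section.

\section{Well-posedness and unique continuation}\label{sec:known}

By \cite[Section 2]{LBM25}, for $s\ge1$ and $T>0$, equation \eqref{nls} with $u_0\in H^s$ has a unique solution in a Bourgain space $X^{s,b}_T\subset C([0,T];H^s)$ with $b\in(1/2,1)$. The flow is Lipschitz on bounded sets. Differential identities may therefore be proved for smooth solutions and extended by density. In particular,
\begin{equation}\label{ident}
\frac d{dt}\|u\|^2=-2\int a|u|^2,\qquad
E'=-\int a\big(|u|^2+|\nabla u|^2+|u|^4\big)+\frac12\int\Delta a\,|u|^2 .
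\end{equation}

\begin{proposition}\label{prop:ucp}
Let $d\in\{2,3\}$ and $\lambda\ge0$, and assume GCC. If $v\in X_T^{1,b}$ solves $\cS v=\lambda|v|^2v$ and vanishes on $(0,T)\times\omega$, then $v=0$.
\end{proposition}

For $\lambda=0$, this follows from \cite{AM14}. For $\lambda>0$, it is \cite[Theorems 1.2 and 1.3]{Loy25}. When $d=2$, that reference assumes finite Strichartz norms, which holds in $X_T^{1,b}$. It concludes that $v$ is stationary, hence zero.

\begin{proposition}[\cite{Lau10a}]\label{prop:laurent}
Let $d=1$. Equation \eqref{nls} is globally well-posed in $L^2(\T)$. For every $R>0$, there exist $C,\gamma>0$ such that $\|u(t)\|\le Ce^{-\gamma t}\|u_0\|$ for all $t\ge0$ whenever $\|u_0\|\le R$.
\end{proposition}

\section{Multiplier estimates on the nonlinear equation}\label{sec:mult}

This section provides the estimates used for the first part of Theorem \ref{thm:main} and for Theorem \ref{thm:L2}.

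\subsection{The Morawetz multiplier}

\begin{proposition}\label{prop:mor}
Assume \eqref{M}. There exist $c,C>0$ such that, for all solutions and all $0\le s\le t$,
\begin{equation}\label{mor}
E(t)\le Ce^{-c(t-s)}E(s)+C\|u(s)\|^2,\qquad \int_0^tE\le CE(0)+C\int_0^t\|u\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
After multiplying $X$ by a constant, the quadratic form in \eqref{M} is at least $(1-Ca(x))|\xi|^2$ on all of $\T^d$. The quantity $J=\int X\cdot\Im(\bar u\nabla u)$ satisfies $|J|\le CE$ and
\[
J'=\int 2\sum_{j,k}\partial_jX_k\Re(\partial_ju\,\partial_k\bar u)+\frac12(\operatorname{div}X)|u|^4-\frac12(\Delta\operatorname{div}X)|u|^2-2aX\cdot\Im(\bar u\nabla u).
\]
Hence $J'\ge E-C\int a(|u|^2+|\nabla u|^2+|u|^4)-C\|u\|^2$. For small $\delta>0$, the function $E-\delta J$ is comparable to $E$. By \eqref{ident}, it satisfies $(E-\delta J)'\le-\delta E+C\|u\|^2$. Both estimates follow, since $\|u\|$ is nonincreasing.
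\end{proof}

\begin{lemma}\label{lem:mass}
Let $d\in\{2,3\}$ and assume GCC. For all $R,\eta>0$, there exists $C>0$ such that $E(0)\le R$ implies
\[
\|u(0)\|^2\le\eta E(0)+C\big(\|u(0)\|^2-\|u(1)\|^2\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_n$ with initial energies $E_n\to\lambda\in[0,R]$ such that $v_n=u_n/\sqrt{E_n}$ satisfies $\|v_n(0)\|^2\ge\eta$ and $\int_0^1\int a|v_n|^2\to0$. The sequence $v_n$ is bounded in $X_1^{1,b}$, and $\partial_tv_n$ is bounded in $L^\infty(0,1;H^{-1})$. A subsequence thus converges in $C([0,1];L^4)$ to some nonzero $v\in X_1^{1,b}$. This limit vanishes on $(0,1)\times\omega$ and solves $\cS v=\lambda|v|^2v$, contradicting Proposition \ref{prop:ucp}.
\end{proof}

\begin{lemma}\label{lem:dual}
Condition \eqref{M} implies GCC. The converse holds under the assumption of Corollary \ref{cor:iff}.
\end{lemma}

\begin{proof}
If a line $x+\R\nu$ avoids $\omega$, then \eqref{M} forces the bounded function $X(x+t\nu)\cdot\nu$ to grow linearly in $t$. This proves the first claim.

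Assume now that \eqref{M} fails. In the space of continuous symmetric matrix fields on $\T^d\setminus\omega$, the symmetrized gradients do not meet the open cone of positive definite fields. By the Hahn--Banach theorem, there is a nonzero measure $\mathsf T$ with values in nonnegative symmetric matrices, supported outside $\omega$, with $\operatorname{div}\mathsf T=0$.

A smooth divergence-free field $V$ has flux $[V]\cdot n_\Sigma$ through $\Sigma$, because the $(d-1)$-form associated with $V-[V]$ is exact. For $\Sigma\subset\omega$, we apply this to a mollification of $\mathsf Tn_\Sigma$ that vanishes on $\Sigma$. We get $n_\Sigma\cdot[\mathsf T]n_\Sigma=0$, so $\mathsf Tn_\Sigma=0$ by positivity. With $d-1$ independent vectors $n_\Sigma$, this gives $\mathsf T=\mu\,\nu\otimes\nu$ for some $\nu\ne0$ and some measure $\mu\neq0$. Moreover $\nu\cdot\nabla\mu=0$. The support of $\mu$ contains a line, so GCC fails.
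\end{proof}

\subsection{A multiplier at the level of the mass}

\begin{proposition}\label{prop:ric}
Let $d=1$. There exist $R>0$ and $c\in(0,1)$ such that $\|u(1)\|\le(1-c)\|u_0\|$ whenever $\|u_0\|\ge R$.
\end{proposition}

\begin{proof}
We may assume that $u$ is smooth. Set $v=u/\sqrt2$, so that $v_t=iv_{xx}-2i|v|^2v-av$. Let $M_0=\|v(0)\|^2$ and $\kappa\ge1$.

\textit{Step 1: The conservation law.} Consider the Riccati equation
\[
m_x=\bar v-2\kappa m-vm^2 .
\]
Since $(|m|^2)_x=-4\kappa$ when $|m|=1$, its period map sends the closed unit disc holomorphically into the open disc. This map has a unique fixed point there, which is attracting. We thus obtain a periodic solution with $|m|<1$, smooth in $(t,x)$ by the implicit function theorem. Set $w=vm$ and
\[
D=m_t-\big(-i\bar v_x+2i\kappa\bar v+(2i|v|^2-4i\kappa^2)m-(iv_x+2i\kappa v)m^2\big).
\]
Using the equations for $v_t$ and $m_x$ and collecting powers of $m$, we find
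\begin{align}
D_x+2(\kappa+w)D&=a(vm^2-\bar v),\label{Deq}\\
w_t+aw-vD&=\partial_x\big(-i|v|^2+(iv_x+2i\kappa v)m\big)
=i\partial_x\big(w_x-2|v|^2+4\kappa w+w^2\big).\label{weq}
\end{align}

\textit{Step 2: The error due to the damping.} The function $H=(1-|m|^2)^{-1}\geq1$ satisfies $H_x=2H\Re w-4\kappa H(H-1)$. Integrating over $\T$ gives $2\kappa\int H(H-1)\le\|v\|\|H\|$, hence $\|H\|\le\sqrt{2\pi}+\|v\|/(2\kappa)$. By \eqref{Deq},
\[
(H|D|)_x\le-2\kappa H|D|+2Ha|v| .
\]
Therefore $\kappa\int H|D|\le\int Ha|v|$, and then $\sup H|D|\le3\int Ha|v|$. We obtain
\begin{equation}\label{Dbound}
\|D\|_{L^\infty}\le C(1+\sqrt{M_0}/\kappa)\|av\|.
\end{equation}

\textit{Step 3: Observability.} Let $X$ be real and periodic with $X'=1-a/[a]$. By \eqref{weq},
\[
\frac d{dt}\int X\Im w=\int X'(2|v|^2-\Re w^2)+\int(X''-4\kappa X')\Re w+\Im\int X(vD-aw).
\]
As $|w|\le|v|$, we have $|v|^2\le2|v|^2-\Re w^2\le3|v|^2$. Set $I=\int_0^1\int a|v|^2$. We take $\kappa=\delta\sqrt{M_0}$, which is allowed when $M_0\ge\delta^{-2}$, and integrate in time. By \eqref{ident} and \eqref{Dbound},
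\[
M_0-2I\le\int_0^1\|v\|^2dt\le C\delta M_0+CI+C(1+\delta^{-1})\sqrt{M_0I},
\]
where $C$ depends only on $a$. Choosing $C\delta=1/2$ gives $I\ge c'M_0$ for some $c'>0$. Since $\|v(1)\|^2=M_0-2I$, the proof is complete.
\end{proof}

\section{Potential wells created by resonant waves}\label{sec:well}

In this section $d\in\{2,3\}$, and we fix $T>0$ and $\nu\in\Z^d\setminus\{0\}$. We show that a wave travelling fast in the direction $\nu$ can be made to feel a prescribed transverse potential.

Set $\cR(U)=\cS U+iaU-(|U|^2-2[|U|^2])U$. The solutions of $\cR(u)=0$ are those of \eqref{nls}, up to a phase depending only on time. Let $\A$ be the Wiener algebra, with norm $\sum_m|\hat f(m)|$. Let $\A_T=C([0,T];\A)$ and
\[
\|F\|_*=\sup_{t\le T}\Big\|\int_0^te^{-is\Delta}F(s)\,ds\Big\|_\A .
\]
We use two elementary facts.
\begin{itemize}
\item \emph{Stability.} Let $U,f$ be smooth with $\|U\|_{\A_T}\le B$. If $\|\cR(U)-f\|_*$ is small enough in terms of $B$, the solution of $\cR(u)=f$ with $u(0)=U(0)$ is smooth on $[0,T]$, and $\|u-U\|_{\A_T}\le C_B\|\cR(U)-f\|_*$. This follows from Duhamel's formula and Gronwall's lemma.
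\item \emph{Oscillation.} Let $g_m\in C^1([0,T])$ with $\sum_m\sup|g_m|<\infty$. If $|\Phi_m(s)|\to\infty$ as $s\to\infty$ for each $m$, then $\|\sum_mg_m(t)e^{it\Phi_m(s)}e_{k_m(s)}\|_*\to0$ for any frequencies $k_m(s)$. This follows by integration by parts and dominated convergence.
\end{itemize}

\subsection{The force produced by one rectangle}

\begin{lemma}\label{lem:rect}
Let $U$ be smooth, $n\in\Z^d$, $\tau\in\Z$ and $c(t)=e^{i|n|^2t}\hat U(t,n)$. Let $A_1,A_2,A_3$ solve on $[0,T]$
\begin{equation}\label{ode}
i\dot A_j+i[a]A_j+|A_j|^2A_j=
\begin{cases}2e^{-2i\tau t}cA_2\bar A_{4-j},&j=1,3,\\ 2e^{2i\tau t}\bar cA_1A_3,&j=2.\end{cases}
\end{equation}
There are frequencies $k_j(s)$, $s\in\mathbb N$, tending to infinity, such that $U_s=U+\sum_jA_je_{k_j(s)}$ satisfies
\[
\big\|\cR(U_s)-\cR(U)+2e^{2i\tau t}A_1\bar A_2A_3e_n\big\|_*\to0,\qquad
\Big\|[|U_s|^2]_\nu-[|U|^2]_\nu-\sum_j|A_j|^2\Big\|_{\A_T}\to0 .
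\]
\end{lemma}

\begin{proof}
For $d=2$, let $p=(-s,1+s^3)$ and $r=\tau(s^2,1)+s^4(1+s^3,s)$. For $d=3$, replace them by $(p_1,p_2,-s^2)$ and $(r_1-s^9,r_2,s^8)$. In both cases $p\cdot r=\tau$, and the polynomials $1,p_j,r_j,|p|^2,|r|^2$ in $s$ have distinct degrees. Set
\[
k_1=n+p,\qquad k_2=n+p+r,\qquad k_3=n+r.
\]
For $m\ne0$, the products $m\cdot k_j$ and $m\cdot(k_j-k_l)$, $j\ne l$, tend to infinity in modulus. This gives the second limit. By the oscillation property, it also allows us to replace $aA_je_{k_j}$ by $[a]A_je_{k_j}$.

Expand the cubic term in products $e_{\xi_1}\bar e_{\xi_2}e_{\xi_3}=e^{it\Phi}e_{\xi_1-\xi_2+\xi_3}$, where $\Phi=2(\xi_1-\xi_2)\cdot(\xi_3-\xi_2)$. Each $\xi_l$ is either a fixed frequency or one of the $k_j$. Only the terms for which the polynomial $\Phi(s)$ is constant survive in the limit. Write $\xi_1-\xi_2=\alpha p+\beta r+m$ and $\xi_3-\xi_2=\alpha'p+\beta'r+m'$. Then $\Phi$ is constant if and only if
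\[
\alpha\alpha'=\beta\beta'=0,\qquad \alpha m'+\alpha'm=\beta m'+\beta'm=0 .
\]
This leaves three cases. If the three frequencies are fixed, we get the cubic term of $U$. If $\xi_2\in\{\xi_1,\xi_3\}$, the terms are cancelled by $2[|U_s|^2]U_s$ up to $o(1)$, except for the self-interactions $|A_j|^2A_j$ in \eqref{ode}. Otherwise $\xi_1,\xi_2,\xi_3$ are consecutive vertices of the parallelogram $(n,k_1,k_2,k_3)$. These terms give the right-hand side of \eqref{ode} and the force $2e^{2i\tau t}A_1\bar A_2A_3e_n$.
\end{proof}

\subsection{Prescribing the potential}

\begin{proposition}\label{prop:probe}
Let $U_0$ be a trigonometric polynomial with frequencies in $2\Z^d$, and set $V=2e^{-6[a]t}[|U_0|^2]_\nu$. Let $v\neq0$ be a smooth solution of $\cS v=(V-i[a]_\nu)v$ with $\nu\cdot\nabla v=0$. Then the solutions of \eqref{nls} satisfy
\[
\sup_{u_0\ne0}\frac{E(T)}{E(0)}\ge\frac{\|v(T)\|^2}{\|v(0)\|^2}.
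\]
\end{proposition}

\begin{proof}
\textit{Step 1: A forced solution.} For an even integer $\Omega$, let $U_\Omega=e^{-3[a]t-i\Omega t}U_0$. We have $\cR(U_\Omega)=\Omega U_\Omega+e^{-i\Omega t}G$ with $G$ smooth and independent of $\Omega$. By oscillation and stability, the solution of $\cR(U)=\Omega U_\Omega$, $U(0)=U_0$, is arbitrarily close to $U_\Omega$ in $\A_T$ for large $\Omega$. We fix such an $\Omega$.

\textit{Step 2: Removing the force.} For each frequency $n$ of $U_0$, set $\tau_n=(|n|^2-\Omega)/2\in\Z$. For an integer $R\geq1$, consider the coupled system
\[
\cR(U)=\sum_n2B_{n1}\bar B_{n2}B_{n3}e^{in\cdot x-i\Omega t},\qquad (R^{-1/3}B_{nj})_j\text{ solves \eqref{ode} for }(n,\tau_n).
\]
We take initial data independent of $R$, with $U(0)=U_0$ and $2B_{n1}\bar B_{n2}B_{n3}(0)=\Omega\hat U_0(n)$. The equations for $B$ read $\dot B_{nj}=-[a]B_{nj}+O(R^{-1/3})$. In the limit $R\to\infty$, the force is therefore $\Omega U_\Omega$. By continuous dependence, for large $R$ the system has a smooth solution on $[0,T]$ whose component $U$ is close to that of Step 1. We fix such an $R$.

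We now apply Lemma \ref{lem:rect} $R$ times for each $n$, choosing the parameters $s$ large one after another. The coefficients $\hat U(t,n)$ that drive \eqref{ode} are not modified along the way. The resulting function is bounded in $\A_T$ independently of these parameters, and its image under $\cR$ is arbitrarily small for $\|\cdot\|_*$. By stability, for every $\eta>0$ there are a smooth solution of $\cR(u)=0$ and a real function $g(t)$ such that
\begin{equation}\label{dens}
\big|2[|u|^2]_\nu-V-g(t)\big|\le\eta\qquad\text{on }[0,T]\times\T^d.
\end{equation}

\textit{Step 3: A fast wave.} Let $\tilde v$ solve $\cS\tilde v=(2[|u|^2]_\nu-2[|u|^2]-i[a]_\nu)\tilde v$ with $\tilde v(0)=v(0)$. Then $\nu\cdot\nabla\tilde v=0$, and \eqref{dens} gives $\|\tilde v(T)\|\ge\|v(T)\|-\eta T\|v(0)\|$. For $\zeta=e_{M\nu}\tilde v$ with $M\in\mathbb N$, we have in $\A_T$, uniformly in $M$,
\[
\cR(u+\delta\zeta)=\delta\Big(i(a-[a]_\nu)\zeta-2(|u|^2-[|u|^2]_\nu)\zeta-u^2\bar\zeta+4\Re[\bar u\zeta]\,u\Big)+O(\delta^2).
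\]
By oscillation, the coefficient of $\delta$ tends to $0$ for $\|\cdot\|_*$ as $M\to\infty$. For small $\delta$ and large $M$, the solution of $\cR(u_M)=0$ with data $u(0)+\delta\zeta(0)$ is thus within $C\delta^2$ of $u+\delta\zeta$ in $\A_T$. Keeping only the modes $k$ with $k\cdot\nu=M|\nu|^2$, we get
\[
\|\nabla u_M(T)\|\ge M|\nu|\big(\delta\|\tilde v(T)\|-C\delta^2-o(1)\big).
\]
On the other hand, $2E(u_M(0))\sim M^2|\nu|^2\delta^2\|v(0)\|^2$. We let $M\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\section{Vacuum bubbles}\label{sec:bubble}

Let $\cK$ be as in Theorem \ref{thm:discs}. We build approximate solutions which are constant in space away from the discs and vanish on them. The empty region is held open by a rotating ring. A function depending on a large integer $N$ is called \emph{negligible} if it is $O(N^{-\infty})$ with all its derivatives.

\begin{proposition}\label{prop:bubble}
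For large $N$, there exists $U=U_N\in C^\infty(\R\times\T^2)$, vanishing on a fixed neighborhood of $\cK$, such that
\begin{equation}\label{Ubound}
|\partial_t^j\nabla^kU|\le C_{jk}N^{1+2j+k},\qquad \varrho:=\cS U-|U|^2U\ \text{ is negligible}.
\end{equation}
Moreover, $E(U(t))$ is independent of $t$ and comparable to $N^4$.
\end{proposition}

\begin{proof}
It suffices to treat one disc, in polar coordinates $(r,\theta)$. Given $0<R_0<R$, we construct $U$ equal to $0$ for $r\le R_0$ and to $Ne^{-iN^2t}$ for $r\ge R$. Fix $R_0<R_1<R_2<R$ and $\lambda>0$ with $\lambda(R_2^2/R_1^2-1)\ge3$. Set
\[
\ell=\lceil N\sqrt\lambda R_2\rceil,\qquad r_*=\frac{\ell}{N\sqrt\lambda},\qquad y=N(r-r_*),\qquad\rho=\frac r{r_*}.
\]
We look for $U=Ne^{-iN^2t}W(y,\ell\theta-N^2\lambda't)$, where $\lambda'\in\R$ and $W(y,\varphi)$ is $2\pi$-periodic in $\varphi$. The energy of such a function is constant in time. With $D=-i\partial_\varphi$, the equation $\varrho=0$ becomes
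\begin{equation}\label{Weq}
-\rho^{-1}(\rho W_y)_y+\lambda\rho^{-2}D^2W-\lambda'DW+(|W|^2-1)W=0 .
\end{equation}

\textit{Step 1: A variational problem.} In this proof, norms and means are taken in $\varphi$ with the normalized measure. On functions $W=\sum_jW_je^{ij\varphi}$ with real coefficients, define
\[
\cV(W)=\lambda\sum_jj(j-1)W_j^2+\frac12\big[(|W|^2-1)^2\big].
\]
We have $\|W\|_{H^1}^2\le C(1+\cV(W))$. The zeros of $\cV$, which we call wells, are $\pm1$ (type 0) and $\pm e^{i\varphi}$ (type 1). If $\cV(W)$ tends to $0$, then the modes $j\neq0,1$ tend to $0$ in $H^1$, so $W$ approaches the set of wells in $H^1$. Half of the second variation at $1$ equals
\begin{equation}\label{hess}
\lambda\sum_jj(j-1)h_j^2+2\|\Re h\|^2\ge c\|h\|_{H^1}^2 ,
\end{equation}
since $\Re h$ controls $h_0$ and $h_1+h_{-1}$. The symmetries $W\mapsto-W$, $W\mapsto W(\cdot+\pi)$ and $W\mapsto e^{i\varphi}\bar W$ give the same coercivity at every well.

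Let $\cF_0(W)=\int(\|W_y\|^2+\cV(W))\,dy$. Let $c_0$ be its infimum over paths joining two wells of different types. We have $c_0>0$, because such a path crosses the region where the $L^2$ distance to the wells is between $1/4$ and $1/2$, and $\cV\ge c$ there. Fix a path $W^\circ$ from $e^{i\varphi}$ to $1$, constant for large $|y|$, with $\cF_0(W^\circ)<2c_0$. With $Y=N^{1/4}$, define
\[
\cF(W)=\int_{-Y}^Y\big(\|W_y\|^2+\cV(W)+\lambda(\rho^{-2}-1)\|DW\|^2\big)\rho\,dy,\qquad \mathcal M(W)=\int_{-Y}^Y[\bar WDW]\rho\,dy .
\]
We minimize $\cF$ under the conditions $W(-Y)=e^{i\varphi}$, $W(Y)=1$ and $\mathcal M(W)=\mathcal M(W^\circ)=Y+O(1)$. We have $|\cF-\cF_0|\le C(Y/N)(\cF_0+Y)$, and $\mathcal M$ is weakly continuous on $H^1$. Hence a minimizer $W$ exists, and $\cF_0(W)\le2c_0$ for large $N$. Since $DW\not\equiv0$, it solves \eqref{Weq} for some Lagrange multiplier $\lambda'$, and it is smooth.

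\textit{Step 2: Location of the two phases.} Fix a small $\delta>0$. We say that $y$ has type $i$ if $W(y)$ is within $\delta$ in $H^1$ of a well of type $i$. The remaining points have measure at most $C_\delta$. Joining a point of type $i$ linearly to its well costs at most $C\delta^2$. If a point of type 0 were to the left of a point of type 1, we would have three transitions, and $\cF_0(W)\ge3c_0-C\delta^2>2c_0$.

So some $y_*$ has all points of type 1 on its left and all points of type 0 on its right. Then $\mathcal M(W)=Y+y_*+O(\delta Y)+O(C_\delta)$, and the constraint gives $|y_*|\le Y/2$.

By the pigeonhole principle, there are intervals $I_1\subset[-Y+1,-Y/2]$ and $I_0\subset[Y/2,Y-1]$ of length $Y^{1/2}$ which contribute $o(1)$ to $\cF_0(W)$. On $I_i$, the function $W(y)$ is then uniformly $o(1)$-close in $L^2$ to a single well, of type $i$. Moreover, $W$ is bounded in $H^1$ on each cylinder of unit length.

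Testing \eqref{Weq} against $\chi(y)e^{i\varphi}$, with $\chi$ a unit bump supported in $I_1$, gives $\lambda'=\lambda+o(1)$. By elliptic regularity, all derivatives of $W$ are then bounded on $|y|\le Y-1$, uniformly in $N$. By interpolation, $W$ is uniformly $o(1)$-close to its well on $I_i\times\T$.

\textit{Step 3: The ring.} The function $G(y)e^{i\varphi}$, with $G$ real, solves \eqref{Weq} if
\[
-\rho^{-1}(\rho G')'+(\lambda\rho^{-2}-\lambda'-1+G^2)G=0 .
\]
Define $\alpha,\beta>0$ by $\alpha^2=1+\lambda'-\lambda\rho(-2Y)^{-2}$ and $\beta^2=1+\lambda'-\lambda$. Both tend to $1$. On $R_0\le r\le r_*$, the constant $\beta$ is a supersolution, and $\alpha\tanh(\alpha(y+2Y)_+/\sqrt2)$ is a subsolution. So there is a solution $G$ between them. It has bounded derivatives, and $G=1+o(1)$ on $I_1$. For $r\le R_1$, we have $\lambda\rho^{-2}-\lambda'-1\ge1$. Imposing $G=0$ at $r=R_0$, the maximum principle gives $G\le\beta e^{-N(R_1-r)/2}$ in this region.

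\textit{Step 4: Gluing.} Let $h=W\mp1$ on $I_0$ and $h=W\mp Ge^{i\varphi}$ on $I_1$, with the signs chosen so that $h=o(1)$. It is a difference of two solutions of \eqref{Weq}, both close to the same well. By \eqref{hess},
\[
\tfrac12(\|h\|^2)''\ge\|h_y\|^2+c\|h\|_{H^1}^2-o(1)\big(\|h_y\|^2+\|h\|_{H^1}^2\big)\ge\tfrac c2\|h\|^2 .
\]
Hence $\|h\|\le Ce^{-c'Y^{1/2}}$ on the middle third of $I_i$. By interpolation, $h$ is negligible there. We now glue $0$, $\pm Ge^{i\varphi}$, $W$ and $\pm1$, in this order, with cutoffs of unit length in $y$. They are placed at $r=(R_0+R_1)/2$ and at the centers of $I_1$ and $I_0$. After a possible change of sign, this gives the required function.
\end{proof}

\section{From approximate to exact solutions}\label{sec:shadow}

Gronwall's lemma allows errors around $U$ to grow like $e^{CN^2t}$, so the smallness of $\varrho$ is not enough. We stabilize the low frequencies by an artificial feedback. We then show that this feedback can be produced by small high-frequency waves.

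Free waves on $\T^2$ are periodic in time, which would limit the argument to times less than $\pi$. We break this periodicity by a small perturbation of the damping. Fix $a\in\mathcal A\setminus\{0\}$, $T>0$ and an integer $s\ge7$. For odd $N$, set
\[
Q=N^8,\quad q=(Q,1),\quad\nu=(-1,Q),\quad\epsilon=Q^{-s},\quad a_N=a\,(1+\epsilon\cos(q\cdot x)).
\]
Then $a_N\in\mathcal A$, and $a_N\to a$ in $C^{s-1}$.

\begin{proposition}\label{prop:shadow}
For large odd $N$, equation \eqref{nls} with damping $a_N$ has a solution $u\in C([0,T];H^2)$ such that $\|e^{i\vartheta(t)}u(t)-U_N(t)\|_{H^1}\le1$ on $[0,T]$, for some real function $\vartheta$.
\end{proposition}

Let $P=N^M$, where $M$ is a large integer chosen at the end. We write $A\lsa B$ if $A\le N^CB$ for large $N$, with $C$ \emph{independent of $M$}. A function $\Theta$ is \emph{tame} if
\[
|\partial_t^j\nabla^k\Theta|\le C_{jk}N^{C+12j+8k}
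\]
with such a $C$, and \emph{slow} if this holds with $6k$ in place of $8k$. The part of a tame function at spatial frequencies $|m|\ge N^9$ is negligible. So is the part of a slow function at $|m|\ge N^7$. The function $U$ is slow and $a_N$ is tame. We also set $\|y\|_X=\|y\|+P^{-2}\|\Delta y\|$.

Since $a_NU=0$, the function $u=e^{-i\vartheta}(U+z)$ with $\vartheta'=2[|z|^2]$ is a solution if
\begin{equation}\label{zeq}
\cD z=\cQ(z)-\varrho,
\end{equation}
where
\begin{align*}
\cD z&=\cS z+ia_Nz-2|U|^2z-U^2\bar z,\\
\cQ(z)&=2U(|z|^2-[|z|^2])+\bar Uz^2+(|z|^2-2[|z|^2])z .
\end{align*}

\subsection{The linear equation with feedback}

Let $\Pi$ be the projection on the frequencies $|m|\le N^4$. Fix $\chi\in C_c^\infty((1,2))$ nonnegative with integral $1$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $\R_-$ and to $0$ on $[1,\infty)$. For $y$ defined on $[0,T]$ and extended by zero, set
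\[
\cP y(t)=\int\chi(\sigma)\,y(t-N^{-12}\sigma)\,d\sigma,\qquad f_y=-iN^4\zeta(N^{12}(t-T))\,\Pi\cP y .
\]
Thus $f_y$ is supported in $0\le t\le T+N^{-12}$, and it is tame if $\sup_t\|y\|\le1$.

\begin{lemma}\label{lem:lin}
For $F\in L^\infty(0,T;H^2)$, the solution of $\cD y=f_y+F$, $y(0)=0$, satisfies
\begin{equation}\label{lin}
\sup_t\big(\|y\|_X+\|\cS y\|\big)\lsa\sup_t\|F\|_X,\qquad
\sup_t\|f_y\|\le\sup_{\psi\in\Psi}\Big|\Re\int_0^T\langle F,\psi\rangle dt\Big| .
\end{equation}
Here $\Psi$ is a family of uniformly tame functions, independent of $F$, such that $U\psi$ and $U\bar\psi$ are uniformly slow.
\end{lemma}

\begin{proof}
\textit{Step 1: The $L^2$ estimate.} Let $y^*(t)$ and $F^*(t)$ be the suprema of $\|y\|$ and $\|F\|$ on $[0,t]$. The equation gives $\|\cS y\|\le CN^4y^*+F^*$ and $\|\Pi y_t\|\le CN^8y^*+F^*$. Hence $f_y=-iN^4\Pi y+O(y^*+F^*)$ in $L^2$ on $[0,T]$.

We remove the high-frequency part of $U^2\bar y$ by a normal form. Set
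\[
v=y+\tfrac12(1-\Pi)(-\Delta)^{-1}(U^2\bar y).
\]
Then $\|v-y\|\le CN^{-6}\|y\|$ and $\Pi v=\Pi y$. From \eqref{Ubound} and the identity
\[
\cS(U^2\bar y)=2\Delta(U^2\bar y)-2\operatorname{div}(\bar y\nabla U^2)+\bar y\,\cS(U^2)-U^2\overline{\cS y},
\]
we get
\[
\cS v=(2|U|^2-ia_N)v-iN^4\Pi v+\Pi(U^2\bar y)+O(y^*+F^*).
\]
Therefore
\[
\tfrac12\tfrac d{dt}\|v\|^2\le-N^4\|\Pi v\|^2+CN^2\|y\|\|\Pi v\|+C(y^*+F^*)^2\le C(y^*+F^*)^2 .
\]
Gronwall's lemma yields $y^*\le CF^*$, with $C$ independent of $N$. Applying this to the spatial derivatives of $y$ gives $\sup\|y\|_{H^2}\lsa\sup\|F\|_{H^2}$. The first estimate in \eqref{lin} follows.

\textit{Step 2: Duality.} Let $0\le t_0\le T+N^{-12}$ and let $e$ be a unit vector in the range of $\Pi$. Then
\[
\Re\langle-iN^4\Pi\cP y(t_0),e\rangle=\Re\int_0^T\langle y,g\rangle dt,\qquad g(t)=iN^{16}\chi(N^{12}(t_0-t))e .
\]
The function $g$ vanishes for $t\ge T$. The right-hand side equals $\Re\int_0^T\langle F,\psi\rangle dt$, where $\psi=0$ for $t\ge T$ and
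\[
\cS\psi-ia_N\psi-2|U|^2\psi-U^2\bar\psi-iN^4\Pi\cP^*\psi=g .
\]
Here $\cP^*\psi(t)=\int\chi(\sigma)\psi(t+N^{-12}\sigma)d\sigma$. Let $\Psi$ be the set of these functions $\psi$.

Up to conjugation and time reversal, this equation has the form treated in Step 1. Among its coefficients, only $U$ depends on time. Differentiating in time, we obtain by induction $\|\partial_t^j\psi\|\le C_jN^{16+12j}$. We now read the equation as an elliptic equation for $\psi(t)$. Induction on $k$ gives $\|\partial_t^j\psi\|_{H^k}\le C_{jk}N^{16+12j+8k}$. Outside $\cK$ we have $a_N=0$, and interior regularity gives the same bound with $6k$ near the support of $U$.
\end{proof}

\subsection{The control waves}

Fix an integer $L$ with $L\pi>T+1$. For $1\le\iota\le2L+1$, set $\kappa_\iota=\iota|q|^4+1$.

\begin{lemma}\label{lem:bloch}
There exist $\theta_\iota\in\mathbb C$ and $\phi_\iota\in C^\infty(\T)$, with $\phi_\iota=1+O(\epsilon)$ in every $C^k$, such that
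\[
-|q|^2\phi_\iota''(\xi)-2i\kappa_\iota\phi_\iota'(\xi)-i\epsilon[a]\cos(\xi)\phi_\iota(\xi)=\theta_\iota\phi_\iota(\xi),\qquad
\theta_\iota\sim-\frac{\epsilon^2[a]^2}{8\iota^2|q|^6}.
\]
\end{lemma}

\begin{proof}
For $m\ne0$, the integer $d_m=|q|^2m^2+2\kappa_\iota m$ is nonzero, since $|q|^2$ does not divide $2\kappa_\iota$. With $\hat\phi(0)=1$, the equation reads
\[
\hat\phi(m)=\frac{i\epsilon[a]}2\,\frac{\hat\phi(m-1)+\hat\phi(m+1)}{d_m-\theta}\quad(m\neq0),\qquad\theta=-\frac{i\epsilon[a]}2\big(\hat\phi(1)+\hat\phi(-1)\big).
\]
It is solved by contraction in $\ell^1$ with weight $2^{|m|}$. We get $\theta=\frac14\epsilon^2[a]^2(d_1^{-1}+d_{-1}^{-1})+O(\epsilon^3)$, and $\epsilon=o(|q|^{-6})$.
\end{proof}

Set $h(t)=\exp(-[a]t-2i\int_0^t[|U|^2])$ and $Z_\iota=e^{-i\theta_\iota t}\phi_\iota(q\cdot x)$. These functions and their inverses are tame on bounded time intervals. We consider the indices $\alpha=(\iota,n,\tau)$ with $n\in\Z^2$, $|n|\le N^9$, and $\tau\in\Z$, $|\tau|\le N^{19}$. Their number is $\lsa1$.

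\begin{lemma}\label{lem:span}
There are continuous linear forms $c_\alpha(y)$ on $C([0,T];L^2)$, with $|c_\alpha(y)|\lsa\sup_t\|f_y\|$, such that
\[
f_y-|h|^2h\sum_\alpha c_\alpha(y)Z_\iota\,e^{in\cdot x-i(|n|^2-2\tau)t}
\]
is negligible on $[0,T]\times\T^2$, uniformly for $\sup_t\|y\|\le1$.
\end{lemma}

\begin{proof}
The numbers $e^{i\pi\theta_\iota}$ are close to $1$, and their mutual distances are at least $N^{-C}$. By Vandermonde's formula, there exist $\gamma_\iota$ with $|\gamma_\iota|\lsa1$ such that $\sum_\iota\gamma_\iota e^{i\pi l\theta_\iota}$ equals $1$ for $l=0$ and $0$ for $0<|l|\le L$. Let $\mathcal T(t,x)=(t+\pi,x+(\pi,\pi))$ and
\[
g_\iota=\frac{\gamma_\iota}{\phi_\iota(q\cdot x)}\sum_{l\in\Z}\Big(e^{i\theta_\iota t}\frac{f_y}{|h|^2h}\Big)\circ\mathcal T^l .
\]
On $[0,T]$, only the terms with $|l|\le L$ contribute, so $f_y=|h|^2h\sum_\iota Z_\iota g_\iota$ there. Since $Q+1$ is even, $g_\iota$ is invariant under $\mathcal T$. Since $|n|^2\equiv n_1+n_2\pmod2$, its Fourier series involves only the modes $e^{in\cdot x-i(|n|^2-2\tau)t}$ with $\tau\in\Z$. We take for $c_\alpha(y)$ its Fourier coefficients. The omitted modes are negligible because $g_\iota$ is tame.
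\end{proof}

For each $\alpha$, set $\beta_\alpha=\kappa_\iota-n\cdot q\ge|q|^4/2$. Choose successively positive integers $\sigma_\alpha\lsa1$ such that the $\sigma_\alpha$ are distinct and the products $\sigma_\alpha\beta_\alpha$ are distinct. For each sign, let
\[
p=(0,\beta_\alpha)+(\pm P\sigma_\alpha\beta_\alpha-\tau)\nu,\qquad r=(1,0)\pm P\sigma_\alpha q .
\]
Then $p\cdot r=\tau$ and $(n+p)\cdot q=\kappa_\iota$. To each label $b=(\alpha,j,\pm)$, $j\in\{1,2,3\}$, we attach a wave $w_b$. With $A=P^{-3/2}$, it is given by the following table.
\[
\begin{array}{c|c|c|c}
j&k_b&K_b&w_b\\\hline
1&n+p&\pm\sigma_\alpha\beta_\alpha\nu&\frac14A^{-2}c_\alpha(y)\,hZ_\iota e_{k_b}\\
2&n+p+r&\pm\sigma_\alpha(\beta_\alpha\nu+q)&A\,he_{k_b}\\
3&n+r&\pm\sigma_\alpha q&A\,he_{k_b}
\end{array}
\]
The vectors $K_b$ are distinct, and $|k_b-PK_b|\lsa1$. We write $-b$ for the label with the opposite sign, so that $K_{-b}=-K_b$ and $|w_{-b}|=|w_b|$. By Lemma \ref{lem:bloch}, $\cS w_b=B_bw_b$, where
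\[
B_b=2[|U|^2]-i[a]-i\epsilon[a]\cos(q\cdot x)\mathbf 1_{j=1}.
\]

The integer vectors orthogonal to $K_b$ are the multiples of $q$ if $j=1$, and those of $\nu$ if $j=3$. If $j=2$, the nonzero ones have length at least $\beta_\alpha/|q|\ge N^9$. This has two consequences.
\begin{itemize}
\item If $\Theta$ is slow with zero spatial mean, then $[\Theta]_{K_b}$ is negligible.
\item The tame function $V_b=2|U|^2-ia_N-B_b$ has negligible average $[V_b]_{K_b}$. Indeed, $\hat a_N(m)=\hat a(m)+\frac\epsilon2(\hat a(m-q)+\hat a(m+q))$, and $a$ is a fixed smooth function.
\end{itemize}

Let $\Theta$ be tame. Dividing its Fourier coefficients by the nonzero integers $K_b\cdot m$, we get a tame solution of $K_b\cdot\nabla\Phi=\Theta-[\Theta]_{K_b}$. Since $\nabla w_b=(iPK_b+\text{tame})w_b$, we have
\begin{align}
\cS\Big(\frac{\Phi w_b}{2iP}\Big)&=\Theta w_b+P^{-1}(\text{tame})\,w_b\qquad\text{if $[\Theta]_{K_b}$ is negligible},\label{cor1}\\
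\cS\Big(-\frac{\Theta\bar w_b}{2P^2|K_b|^2}\Big)&=\Theta\bar w_b+P^{-1}(\text{tame})\,\bar w_b .\label{cor2}
\end{align}
Let $\Phi_b$ correspond to $\Theta=V_b$, so that $\Phi_{-b}=-\Phi_b$. Define
\[
w=\sum_bw_b,\qquad\tilde w=\sum_b\Big(1+\frac{\Phi_b}{2iP}\Big)w_b,\qquad w^\sharp=\tilde w-\sum_b\frac{U^2\bar w_b}{2P^2|K_b|^2}.
\]
As $\cD w_b=-V_bw_b-U^2\bar w_b$, formulas \eqref{cor1} and \eqref{cor2} give
\begin{equation}\label{Dw}
\cD w^\sharp=P^{-1}\sum_b\big((\text{tame})\,w_b+(\text{tame})\,\bar w_b\big).
\end{equation}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Let $\mathcal B$ be the set of $y\in C([0,T];L^2)$ such that $y(0)=0$ and
\[
\sup_t\|y\|_X\le P^{-12/5},\qquad\|\cS y\|_{L^\infty L^2}\le P^{-12/5},\qquad\sup_t\|f_y\|\le P^{-19/4}.
\]
It is convex and compact in $C([0,T];L^2)$. For $y\in\mathcal B$ and $M$ large, we have $|c_\alpha(y)|\le A^3$, so $|w_b|\le CA$ for all $b$. Set
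\[
z=w^\sharp+y,\qquad F=\cQ(z)-\cD w^\sharp-\varrho-f_y .
\]
Let $\tilde y$ solve $\cD\tilde y=f_{\tilde y}+F$ with $\tilde y(0)=0$. If $\tilde y=y$, then $z$ solves \eqref{zeq}. We show that $\tilde y\in\mathcal B$.

\textit{Step 1: Size of $F$.} The inequality $\|y\|_{L^\infty}^2\le C\|y\|\|y\|_{H^2}$ gives $\|z\|_{L^\infty}\lsa P^{-7/5}$. Also $\|z\|_X\lsa P^{-3/2}$. The product estimate in $H^2$ yields
\[
\|\cQ(z)\|_X\lsa\|z\|_{L^\infty}\|z\|_X\lsa P^{-29/10}.
\]
With \eqref{Dw}, we get $\|F\|_X\lsa P^{-5/2}$. By Lemma \ref{lem:lin},
\begin{equation}\label{strong}
\sup_t\big(\|\tilde y\|_X+\|\cS\tilde y\|\big)\lsa P^{-5/2}.
\end{equation}
We next claim that
\begin{equation}\label{weak}
\Big|\Re\int_0^T\langle F,\psi\rangle dt\Big|\lsa P^{-24/5}\qquad\forall\psi\in\Psi .
\end{equation}
The contribution of $\varrho$ is negligible. So is that of $\cD w^\sharp$, by \eqref{Dw}, because $|k_b|\ge P/2$ and $\psi$ is tame.

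\textit{Step 2: The quadratic terms.} Their contribution is
\[
\iint\Theta_1|z|^2+\Re\iint\Theta_2z^2,\qquad\Theta_1=2\Re(U\bar\psi)-2[\Re(U\bar\psi)],\quad\Theta_2=\overline{U\psi}.
\]
Both functions are slow, and $[\Theta_1]=0$. We have $|\tilde w-w|\lsa P^{-5/2}$, $|w^\sharp-\tilde w|\lsa P^{-7/2}$ and $\|y\|^2\le P^{-24/5}$. Up to an error $\lsa P^{-24/5}$, we may thus replace $|z|^2$ by $|\tilde w|^2+2\Re(w\bar y)$, and $z^2$ by $\tilde w^2+2wy$.

By \eqref{cor1} and \eqref{cor2}, each of $\Theta_1w_b$ and $\bar\Theta_2\bar w_b$ has the form $\cS H+H'$ with $|H|+|H'|\lsa A/P$. We pair it with $y$ and move $\cS$ onto $y$ by integration by parts. The terms linear in $y$ are then $\lsa P^{-5/2}P^{-12/5}\le P^{-24/5}$.

In $|\tilde w|^2$, the terms with $b\ne b'$ have spatial frequency at least $P/2$, so they contribute negligibly. The diagonal terms are
\[
|w_b|^2\Big(1+\frac{\Im\Phi_b}P+\frac{|\Phi_b|^2}{4P^2}\Big).
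\]
The first one depends only on $t$ and $q\cdot x$, so its integral against $\Theta_1$ is negligible. The second one cancels between $b$ and $-b$. The third one is $\lsa A^2P^{-2}=P^{-5}$.

In $\tilde w^2$, only the pairs $(b,-b)$ have spatial frequency less than $P/2$. Their time frequency is at least $P^2$. One integration by parts in time shows that they contribute $\lsa P^{-5}$.

\textit{Step 3: The cubic term.} Replacing $z$ by $w$ in it costs $\lsa P^{-14/5}P^{-12/5}$ in $L^2$. The term $[|w|^2]w$ has high spatial frequency. So does $w_b\bar w_{b'}w_{b''}$, unless $K_{b'}=K_b+K_{b''}$. In that case, its time frequency is $-2P^2K_b\cdot K_{b''}+O(N^CP)$. It then contributes $\lsa A^3P^{-2}$, unless $K_b\cdot K_{b''}=0$.

In the orthogonal basis $(\nu,q)$, the vectors $K_b$ have coordinates $\pm(\sigma_\alpha\beta_\alpha,0)$, $\pm(\sigma_\alpha\beta_\alpha,\sigma_\alpha)$ and $\pm(0,\sigma_\alpha)$. Orthogonality forces one of $b,b''$ to have $j=1$ and the other $j=3$. By the choice of the $\sigma_\alpha$, the three labels then have the same $\alpha$ and the same sign, and $b'$ has $j=2$. The sum of these remaining terms is
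\[
\sum_{\alpha,\pm}2w_{(\alpha,1,\pm)}\bar w_{(\alpha,2,\pm)}w_{(\alpha,3,\pm)}=|h|^2h\sum_\alpha c_\alpha(y)Z_\iota\,e^{in\cdot x-i(|n|^2-2\tau)t}.
\]
By Lemma \ref{lem:span}, it cancels $f_y$ up to a negligible error. This proves \eqref{weak}.

\textit{Step 4: Conclusion.} We have $5/2>12/5$ and $24/5>19/4$. If $M$ is fixed large enough, \eqref{strong}, \eqref{weak} and Lemma \ref{lem:lin} show that $\tilde y\in\mathcal B$ for all large $N$. The map $y\mapsto\tilde y$ is continuous on $\mathcal B$ for the $C([0,T];L^2)$ norm, by the $L^\infty$ bound on $z$ and the $L^2$ estimate in the proof of Lemma \ref{lem:lin}. Schauder's theorem gives a fixed point. It belongs to $C([0,T];H^2)$ because $F\in L^\infty(0,T;H^2)$. Finally, $\|z\|_{H^1}\le CP\|z\|_X\lsa P^{-1/2}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Uniform decay}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
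It suffices to find $T>0$ such that $E(T)\le E(0)/2$ for all solutions. Indeed, \eqref{mor} gives $E(t)\le C_0E(s)$ for $s\le t$, and \eqref{US} then follows by iteration.

Since $\|u\|^2\le C\sqrt E$, the first estimate in \eqref{mor} gives $E(t)\le C(e^{-ct}+E(0)^{-1/2})E(0)$. So there are $R$ and $T_1$ such that $E(t)\le E(0)/2$ whenever $E(0)\ge R$ and $t\ge T_1$.

Assume now that $E(0)\le R$, so that $E(t)\le C_0R$ for all $t$. GCC holds by Lemma \ref{lem:dual}. We apply Lemma \ref{lem:mass} at each time and integrate, which gives
\[
\int_0^t\|u\|^2\le\eta\int_0^tE+C_\eta\|u_0\|^2 .
\]
For small $\eta$, the second estimate in \eqref{mor} yields $\int_0^tE\le CE(0)$. Hence $tE(t)\le CC_0E(0)$, and $E(t)\le E(0)/2$ for $t\geq 2CC_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $n$ be the first integer such that $\|u(n)\|<R$, with $R$ as in Proposition \ref{prop:ric}. That proposition shows that $n$ is finite and that $\|u(k)\|\le(1-c)^k\|u_0\|$ for all integers $k\le n$. From time $n$ on, we apply Proposition \ref{prop:laurent}. Since $\|u\|$ is nonincreasing, the result follows.
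\end{proof}

\subsection{Necessity of the Geometric Control Condition}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
If a line avoids $\omega$, so does its closure, which is a translate of a subtorus. Hence $a$ vanishes on a closed geodesic $\Gamma=x_0+\R\nu$ with $\nu\in\Z^d\setminus\{0\}$. Then $[a]_\nu$ also vanishes on $\Gamma$. Let $n_1,\dots,n_{d-1}\in\Z^d$ be a basis of $\nu^\perp$, and set
\[
G=\sum_j\sin^2(n_j\cdot(x-x_0)).
\]
The zero set of $G$ is a finite union of closed geodesics parallel to $\Gamma$. We apply Proposition \ref{prop:probe} with $U_0=\Lambda G$ for large $\Lambda$, so that $V=2\Lambda^2e^{-6[a]t}G^2$.

Take for $v(0)$ a bump function of $\Lambda^{1/3}\operatorname{dist}(x,\Gamma)$, normalized in $L^2$. The quantity $\mathcal E=\int(|\nabla v|^2+V|v|^2)$ satisfies $\mathcal E(0)\le C\Lambda^{2/3}$ and
\[
\mathcal E'=\int\partial_tV|v|^2-2\int[a]_\nu\big(|\nabla v|^2+V|v|^2\big)+\int\Delta[a]_\nu|v|^2\le C .
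\]
Given $\eta>0$, choose a closed tube around $\Gamma$ in which $[a]_\nu\le\eta$ and in which $G$ vanishes only on $\Gamma$. Let $\chi:\T^d\to[0,1]$ be smooth, equal to $0$ near $\Gamma$ and to $1$ outside the tube. On the support of $\nabla\chi$, we have $V\ge c\Lambda^2$ for $t\le T$. Therefore
\[
\frac d{dt}\int\chi|v|^2\le2\|v\nabla\chi\|\|\nabla v\|\le C\Lambda^{-1}\mathcal E\le C\Lambda^{-1/3}.
\]
It follows that $\|v(T)\|^2=1-2\int_0^T\int[a]_\nu|v|^2\ge1-2\eta T-O(\Lambda^{-1/3})$. We let $\Lambda\to\infty$, then $\eta\to0$.
\end{proof}

Corollary \ref{cor:iff} follows from Theorem \ref{thm:main} and Lemma \ref{lem:dual}.

\subsection{Insufficiency of the Geometric Control Condition}

\begin{proof}[Proof of Theorem \ref{thm:discs}]
The set $\mathcal A$ is a complete metric space. For $T\in\mathbb N^*$, let $\mathcal A_T$ be the set of $a\in\mathcal A$ such that $E(T)\le E(0)/2$ for all $u_0\in H^2$. It is closed, since $H^2$ solutions depend continuously on $a$ by Gronwall's lemma. Every damping in $\mathcal A$ satisfying \eqref{US} belongs to some $\mathcal A_T$.

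Any nonempty open subset of $\mathcal A$ contains, for some $s\ge7$, a $C^{s-1}$ ball centered at some $a\ne0$. It therefore contains $a_N$ for large odd $N$. By Propositions \ref{prop:bubble} and \ref{prop:shadow}, the equation with damping $a_N$ has a solution with $E(T)/E(0)\to1$ as $N\to\infty$. So $\mathcal A_T$ has empty interior, and \eqref{US} fails on a residual set.

The dampings that are positive on the interior of $\cK$ also form a residual set. By Baire's theorem, it only remains to find $\cK$ whose interior satisfies GCC. Take the disc of radius $3$ centered at $(0,0)$ and the disc of radius $1$ centered at $(\pi,\pi)$. They are embedded and disjoint, since $3<\pi$ and $4<\sqrt2\pi$. Horizontal and vertical lines meet the interior of one of them, since $4>\pi$. Any other closed geodesic lifts to a family of parallel lines with spacing at most $\sqrt2\pi<6$, so it meets the interior of the first disc. The remaining lines are dense.
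\end{proof}

{\small
\begin{thebibliography}{CKSTT10}
\bibitem[ABCP15]{ABCP15} S. Alama, L. Bronsard, A. Contreras, D. Pelinovsky. Domain walls in the coupled Gross--Pitaevskii equations. \emph{Arch. Ration. Mech. Anal.} 215, 2015.
\bibitem[AM14]{AM14} N. Anantharaman, F. Maci\`a. Semiclassical measures for the Schr\"odinger equation on the torus. \emph{J. Eur. Math. Soc.} 16, 2014.
\bibitem[CDS10]{CDS10} R. Carles, E. Dumas, C. Sparber. Multiphase weakly nonlinear geometric optics for Schr\"odinger equations. \emph{SIAM J. Math. Anal.} 42, 2010.
\bibitem[CKSTT10]{CKSTT10} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. \emph{Invent. Math.} 181, 2010.
\bibitem[DGL06]{DGL06} B. Dehman, P. G\'erard, G. Lebeau. Stabilization and control for the nonlinear Schr\"odinger equation on a compact surface. \emph{Math. Z.} 254, 2006.
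\bibitem[HKV24]{HKV24} B. Harrop-Griffiths, R. Killip, M. Vi\c san. Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$. \emph{Forum Math. Pi} 12, 2024.
\bibitem[Jaf90]{Jaf90} S. Jaffard. Contr\^ole interne exact des vibrations d'une plaque rectangulaire. \emph{Portugal. Math.} 47, 1990.
\bibitem[Kla26]{Kla26} F. Klaus. Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$. arXiv:2609.29147, 2026.
\bibitem[Lau10a]{Lau10a} C. Laurent. Global controllability and stabilization for the nonlinear Schr\"odinger equation on an interval. \emph{ESAIM Control Optim. Calc. Var.} 16:356--379, 2010.
\bibitem[Lau10b]{Lau10b} C. Laurent. Global controllability and stabilization for the nonlinear Schr\"odinger equation on some compact manifolds of dimension 3. \emph{SIAM J. Math. Anal.} 42, 2010.
\bibitem[LBM25]{LBM25} K. Le Balc'h, J. Martin. Global stabilization of the cubic defocusing nonlinear Schr\"odinger equation on the torus. \emph{Ann. Fac. Sci. Toulouse Math.} 34:539--579, 2025. arXiv:2310.10805.
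\bibitem[Leb92]{Leb92} G. Lebeau. Contr\^ole de l'\'equation de Schr\"odinger. \emph{J. Math. Pures Appl.} 71, 1992.
\bibitem[Loy25]{Loy25} C. Loyola. Unique continuation and stabilization for nonlinear Schr\"odinger equations under the Geometric Control Condition. arXiv:2510.14632, 2025.
\bibitem[Mil03]{Mil03} L. Miller. Escape function conditions for the observation, control, and stabilization of the wave equation. \emph{SIAM J. Control Optim.} 41, 2003.
\bibitem[NX26]{NX26} J. Niu, S. Xiang. Small-time global controllability of NLS on torus with localized internal control. arXiv:2612.33071, 2026.
\bibitem[Sar12]{Sar12} A. Sarychev. Controllability of the cubic Schroedinger equation via a low-dimensional source term. \emph{Math. Control Relat. Fields} 2, 2012. arXiv:1105.1728.
\end{thebibliography}}

\end{document}
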